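\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\B}{\mathrm{Ball}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On approximating minimum-distortion embeddings\\ into graphs of bounded treewidth}
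\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least distortion with which an unweighted graph embeds into a tree can be approximated within a constant factor in polynomial time. We extend this from trees to every fixed treewidth. For each $k\geq 2$, a polynomial-time algorithm embeds a given unweighted graph into a graph of treewidth at most $k$, with distortion at most $\Oh(k^6\log k)$ times the optimum. When $k$ is part of the input, we achieve treewidth and approximation ratio $k^{\Oh(1)}$ in polynomial time. The second result comes from a polynomial-time approximation algorithm for coarse treewidth whose guarantees do not depend on the size of the graph.
\end{abstract}

\section{Introduction}

\emph{Minimum-distortion embedding} is the task of representing a given metric as faithfully as possible inside a host of a prescribed simple shape. In this paper the metric is that of a connected unweighted graph $G$ on $n$ vertices, and a host is a graph $H$ with positive edge lengths and $V(G)\subseteq V(H)$. We say that $G$ \emph{embeds into $H$ with distortion at most $c$} if
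\[\dist_G(x,y)\leq \dist_H(x,y)\leq c\cdot \dist_G(x,y)\qquad\text{for all }x,y\in V(G).\]
Let $c_k(G)$ be the infimum of the distortions that can be achieved with hosts of treewidth at most~$k$.

For trees, that is, for $k=1$, a constant-factor approximation algorithm was given by B\u{a}doiu, Indyk, and Sidiropoulos~\cite{BIS}. Chepoi, Dragan, Newman, Rabinovich, and Vax\`es~\cite{CDNRV} improved the factor and obtained a similar algorithm for outerplanar hosts. They also raised the prospect of treating $K_{2,t}$-minor-free hosts, series-parallel hosts ($k=2$), and larger classes. Their method is to find either a good embedding or a minor of $G$ whose parts are far from each other, now called a \emph{fat minor}. Along these lines, Albrechtsen, Distel, and Georgakopoulos~\cite{ADG} solved the case of $K_{2,t}$, and Albrechtsen, Jacobs, Knappe, and Wollan~\cite{AJKW} proved the corresponding structural theorem for $k=2$. For large $k$, fat minors do not suffice: Albrechtsen and Davies~\cite{AD} constructed graphs that exclude a fixed grid as a fat minor, yet are arbitrarily far from all graphs of any given treewidth. We know of no previous polynomial-time algorithm that, for some $k\geq 3$, finds a host of treewidth at most $k$ with distortion bounded by a function of $c_k(G)$.

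Our main result is a constant-factor approximation for every treewidth.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is an algorithm that, given a connected unweighted graph $G$ and an integer $k\geq 2$, runs in time $n^{\Oh(k^2\log k)}$ and embeds $G$ into a graph of treewidth at most $k$ with distortion $\Oh(k^6\log k)\cdot c_k(G)$.
\end{restatable}

The host in Theorem~\ref{thm:main} has treewidth at most $k$, with no loss. If some loss is allowed, then $k$ can be removed from the exponent. To explain this, we need two notions from coarse graph theory. A vertex set is \emph{$(k,r)$-coverable} if it lies in the union of at most $k$ balls of radius $r$. The \emph{distance-$r$ balanced separator number} of $G$ is the least $k$ such that every nonnegative vertex weighting has a $(k,r)$-coverable balanced separator. Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{ACKPPR} proved that when this number is at most $k$, there is a tree decomposition with $(\Oh(k^2\log k),\Oh(rk^2\log k))$-coverable bags. Finding the separators in their proof by exhaustive search takes time $n^{\Oh(k)}$. We give a polynomial-time version.

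\begin{restatable}{theorem}{thmpoly}\label{thm:poly}
There is an algorithm that, given a connected graph $G$ and integers $k\geq 2$ and $r\geq 1$, runs in time $n^{\Oh(1)}$ and does one of the following:
\begin{itemize}[nosep]
\item correctly reports that the distance-$r$ balanced separator number of $G$ exceeds $k$; or
\item outputs a tree decomposition of $G$ with $(\Oh(k^4\log^3k),\Oh(rk^5\log^4k))$-coverable bags.
\end{itemize}
\end{restatable}

\begin{restatable}{corollary}{corpoly}\label{cor:poly}
Given a connected unweighted graph $G$ and $k\geq 2$, one can in time $n^{\Oh(1)}$ embed $G$ into a graph of treewidth $\Oh(k^4\log^3k)$ with distortion $k^{\Oh(1)}\cdot c_k(G)$.
\end{restatable}

Both proofs rest on the key idea of~\cite{ACKPPR}. The boundary of the part of $G$ that remains to be decomposed is covered by balls of varying radii. A potential that is exponential in the radii keeps this cover small, however deep the recursion goes.

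For Theorem~\ref{thm:main} we apply this idea to an unknown optimal solution. An optimal host gives a decomposition of $G$ with $k+1$ guards per bag, but the pieces of this decomposition have no short description. Using the potential, we trim every piece so that it becomes a component of the complement of $\Oh(k^2\log k)$ balls. These balls only describe the piece, and the guards stay the same. Dynamic programming over all such components then finds a decomposition with $k+1$ guards per bag. For Theorem~\ref{thm:poly} we use an exponential potential a second time, to find separators. We group the vertices into clusters whose price is exponential in their radius, so that a cheap separator consists of few clusters, each of small radius.

\paragraph*{Relation to previous work and AI disclosure.}
Lemmas~\ref{lem:gap} and~\ref{lem:compress} are adapted from~\cite{ACKPPR}, and the recursion proving Theorem~\ref{thm:poly} follows theirs. Nguyen, Scott, and Seymour~\cite{NSS} and Hickingbotham~\cite{Hick} showed that having coverable bags is equivalent to being quasi-isometric to a graph of bounded treewidth. Lemmas~\ref{lem:toguards} and~\ref{lem:tohost} are a version of this equivalence that preserves the width and comes with an algorithm. The dynamic program is modelled on that of Arnborg, Corneil, and Proskurowski~\cite{ACP}. We also use region growing~\cite{GVY,LR} and iterative reweighting~\cite{BG}. Separators covered by few sets were previously obtained from linear programs and flows in~\cite{BLPP,CCEL,KLSSX}; in general graphs, the losses of those methods grow with $n$. Algorithms for a host that is fixed in advance, or fixed up to subdivision, appear in~\cite{CFLSS,NR}. This paper was written by an AI system.

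\paragraph*{Further research.}
We do not know whether the running time in Theorem~\ref{thm:main} can be improved to $f(k)\cdot n^{\Oh(1)}$. Our proof does not cover all minor-closed classes of bounded treewidth, because it adds edges inside bags and may duplicate parts of the optimal host. It also does not cover inputs with arbitrary edge lengths.

\section{Preliminaries}

Logarithms written as $\log$ are binary.

\paragraph*{Graphs.}
Throughout, $G$ is a finite connected unweighted graph with $n\geq 2$ vertices, and $\dist$ means $\dist_G$. For a vertex or a vertex set $Z$, we write $\B(Z,r)$ for the set of vertices at distance at most $r$ from $Z$ in $G$. By $N(U)$ we denote the set of vertices outside $U$ that have a neighbor in $U$. Components and walks are identified with their vertex sets. We assume that the input parameters $k$ and $r$ are $\Oh(n)$, as the problems are trivial otherwise. Note that $1\leq c_k(G)\leq n$, where the upper bound is witnessed by a star with edges of length $n/2$.

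\paragraph*{Tree decompositions.}
A \emph{tree decomposition} $(T,\bag)$ assigns vertex sets to the nodes of a tree $T$ so that each edge lies within some bag and each vertex occurs in the bags of a nonempty subtree. Its \emph{width} is one less than the size of a largest bag, and \emph{treewidth} is the least possible width. All our decompositions are rooted. The \emph{adhesion} $\adh(t)$ is the intersection of $\bag(t)$ with the bag of the parent of $t$; it is empty for the root. Let $W_t$ be the set of vertices that occur only in the bags of $t$ and its descendants. We use the following standard facts:
\begin{itemize}[nosep]
\item $N(W_t)\subseteq\adh(t)$;
\item a connected subset of $W_t\setminus\bag(t)$ lies in $W_{t'}$ for some child $t'$ of $t$; and
\item the nodes whose bags meet a given connected set form a subtree, and if this subtree contains both $t$ and its parent, then the set meets $\adh(t)$.
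\end{itemize}

Decompositions will be built by \emph{gluing}. Let $U,X\subseteq V(G)$. Suppose that for each component $U'$ of $G[U]-X$ we have a tree decomposition of $G[U'\cup N(U')]$ whose root bag contains $N(U')$. Attach these decompositions to a new root with bag $N(U)\cup(U\cap X)$. The result is a tree decomposition of $G[U\cup N(U)]$, in which the child corresponding to $U'$ has adhesion $N(U')$.

\paragraph*{Balanced separators.}
A \emph{balanced separator} for a nonnegative vertex weighting is a set $S$ such that no component of $G-S$ carries more than half of the total weight. It is well known that for every weighting and every tree decomposition, some bag is a balanced separator.

\section{Main proof}

We first translate Theorem~\ref{thm:main} into a problem about decompositions of $G$. Consider a tree decomposition $(T,\bag)$ in which each node $t$ has a set $Z_t\subseteq V(G)$ of \emph{guards}. Let $Y_t$ be the set of guards that $t$ shares with its parent, with $Y_t=\emptyset$ for the root. We call the decomposition \emph{$(k,r)$-guarded} if for every node $t$,
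\[|Z_t|\leq k+1,\qquad \bag(t)\subseteq\B(Z_t,r),\qquad \adh(t)\subseteq\B(Y_t,r).\]
The next two lemmas show that the best possible $r$ equals $c_k(G)$, up to a factor depending only on~$k$.

\begin{lemma}\label{lem:toguards}
The graph $G$ has a $(k,r)$-guarded decomposition for some positive integer $r\leq 3c_k(G)$.
\end{lemma}
\begin{proof}
Let $r\coloneqq\lfloor 2c_k(G)\rfloor+1$. Then $G$ embeds with distortion at most $r/2$ into a connected graph $H$ that has a tree decomposition $(T,\beta)$ of width at most $k$. For $v\in V(H)$, let $\pi(v)$ be a vertex of $G$ closest to $v$ in $H$. For $x\in V(G)$, let $R_x$ be the set of vertices of $H$ at distance at most $r/2$ from $x$ in $H$. This set is connected in $H$ and contains all $G$-neighbors of $x$. Hence the sets
\[\bag(t)\coloneqq\{x\in V(G)\colon R_x\cap\beta(t)\neq\emptyset\}\]
form a tree decomposition of $G$.

Put $Z_t\coloneqq\pi(\beta(t))$. For every $v\in R_x$ we have
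\[\dist(x,\pi(v))\leq\dist_H(x,\pi(v))\leq 2\,\dist_H(x,v)\leq r,\]
so $\bag(t)\subseteq\B(Z_t,r)$. If $x\in\adh(t)$, then $R_x$ contains a vertex $v$ of the adhesion of $t$ in $(T,\beta)$. Then $\pi(v)\in Y_t$, so $x\in\B(Y_t,r)$.
\end{proof}

\begin{lemma}\label{lem:tohost}
Given a $(k,r)$-guarded decomposition of $G$ with $k,r\geq 1$, one can in polynomial time embed $G$ into a graph of treewidth at most $k$ with distortion at most $63(k+2)^4r$.
\end{lemma}
\begin{proof}
Set $A\coloneqq 3(k+1)r$ and $\Lambda\coloneqq 3(k+2)^2r$. We assign to every node $t$ an ordered list $Q_t$ of \emph{tokens}. Each token $q$ has a fixed position $\pi(q)\in V(G)$. For a list $Q=(q_1,\dots,q_m)$ and a vertex $x$, define
\[\val_Q(x)\coloneqq\min_{1\leq i\leq m}\bigl(\dist(x,\pi(q_i))+Ai\bigr).\]
The first token that attains this minimum is said to \emph{serve} $x$.

The list of the root has one new token at each of its guards. For any other node $t$, start with the list of its parent. While the current list has more than $|Y_t|$ tokens, delete a token that currently serves no vertex of $Y_t$. Then append one new token at each vertex of $Z_t\setminus Y_t$, and call the result $Q_t$. Thus $|Q_t|\leq|Z_t|\leq k+1$.

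The value of a vertex does not increase when we append a token or delete a token that does not serve it. By induction, $\val_{Q_t}(z)\leq A(k+1)$ for all $z\in Z_t$. Therefore
\begin{equation}\label{eq:val}
\val_{Q_t}(x)\leq A(k+1)+r\leq\Lambda\qquad\text{for all }x\in\bag(t).
\end{equation}

The vertices of the host $H$ are the tokens and the vertices of $G$. Two tokens are adjacent if they appear in a common list $Q_t$ and their positions are at distance at most $3\Lambda$. Each $x\in V(G)$ is adjacent only to the token $h(x)$ that serves it in the list of the topmost node containing $x$. All edges have length $3\Lambda$.

The lists form a tree decomposition of width at most $k$ of the graph on the tokens, and the vertices of $G$ are leaves of $H$. So $H$ has treewidth at most $k$. Put $\pi(x)\coloneqq x$ for $x\in V(G)$. Then every edge $uv$ of $H$ has length at least $\dist(\pi(u),\pi(v))$, so $\dist_H\geq\dist$ on $V(G)$. The upper bound on $\dist_H$ comes from the following claim.

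\begin{claim}\label{clm:holder}
If $x\in\bag(t)$, then some token $q\in Q_t$ satisfies $\dist(x,\pi(q))\leq\Lambda$ and is joined to $h(x)$ by a path in $H$ with at most $3(k+2)^2$ edges.
\end{claim}
\begin{claimproof}
Follow the evolution of the list from the topmost node containing $x$ down to~$t$. We maintain a token of the current list, called the \emph{holder}; initially it is $h(x)$. When the holder $q$ has index $i$, put
\[\Psi\coloneqq\dist(x,\pi(q))+(A+3r)i.\]
By~\eqref{eq:val}, initially $\Psi\leq A(k+1)+r+3r(k+1)\leq\Lambda$. Indices never increase, so $\Psi$ does not increase while the holder stays in the list.

Suppose that the holder $q_j$ is deleted during the construction of some $Q_u$. Then $x\in\adh(u)$, so some $y\in Y_u$ is within distance $r$ of $x$. Just before the deletion, $y$ is served by a token $q_i$ with $i\neq j$. We make $q_i$ the new holder. As $q_i$ serves $y$, the triangle inequality gives
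\[\dist(x,\pi(q_i))+Ai\leq\dist(x,\pi(q_j))+Aj+2r.\]
If $i<j$, then $\Psi$ changes by at most $2r-3r=-r$. If $i>j$, then the index of $q_i$ drops to $i-1\leq k$, and $\Psi$ changes by at most $2r-A+3rk=-r$.

Since $\Psi\geq 0$, the holder changes at most $\Lambda/r=3(k+2)^2$ times. Since $\Psi\leq\Lambda$, the position of every holder is within distance $\Lambda$ of $x$. At each change, both holders belong to the list of the parent of $u$, so they are adjacent in $H$. The last holder is the required token.
\end{claimproof}

Let $xy$ be an edge of $G$, and apply Claim~\ref{clm:holder} to $x$ and $y$ at a node containing both. The two tokens obtained have positions at distance at most $2\Lambda+1\leq3\Lambda$, so they are equal or adjacent. Hence
\[\dist_H(x,y)\leq\bigl(6(k+2)^2+3\bigr)\cdot3\Lambda\leq63(k+2)^4r.\]
Summing along shortest paths of $G$ bounds the distortion.
\end{proof}

It remains to find a guarded decomposition, and for this we use the potential of~\cite{ACKPPR}. Fix positive integers $K$ and $s$. For an integer $j\geq1$, a \emph{ball of level $j$} is a set $\B(v,js)$, considered together with its center $v$ and its level $j$. A \emph{family} is a multiset of such balls, and its \emph{potential} is
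\[\Phi(\Bb)\coloneqq\sum_{B\in\Bb}2^{\mathrm{level}(B)}.\]
We set
\[\alpha\coloneqq\lceil\log K\rceil+3,\qquad M\coloneqq K(1+2\alpha2^\alpha),\qquad\Gamma\coloneqq4M.\]
Thus $\Gamma=\Oh(K^2\log K)$ for $K\geq 2$. A family $\Bb$ is \emph{tame} if $|\Bb|\leq\Gamma$ and $\Phi(\Bb)<2^{\Gamma+\alpha}$. In a tame family, all levels are smaller than $\Gamma+\alpha$. Tameness survives small increments of the potential, no matter how often they occur.

\begin{lemma}[{after~\cite[Lemma~3.1]{ACKPPR}}]\label{lem:gap}
If $\Bb$ is tame, $|\Bb'|\leq\Gamma$, and $\Phi(\Bb')\leq\Phi(\Bb)+4K$, then $\Bb'$ is tame.
\end{lemma}
\begin{proof}
The number $\Phi(\Bb)$ is a sum of at most $\Gamma$ powers of two, so its binary expansion has at most $\Gamma$ ones. The largest such number below $2^{\Gamma+\alpha}$ is $2^{\Gamma+\alpha}-2^\alpha$. It remains to note that $4K<2^\alpha$.
\end{proof}

The next lemma isolates the compression step of~\cite{ACKPPR} in the form that we need.

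\begin{lemma}\label{lem:compress}
Let $\Bb$ be a family, and let $Z,W\subseteq V(G)$ satisfy $|Z|\leq K$ and $N(W)\subseteq\B(Z,s)$. Call a ball of $\Bb$ \emph{near} if its center lies in $\B(Z,\alpha s)$, and \emph{inner} if it is not near and its center lies in $W$. In polynomial time one can compute a family $\Bb'$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $\bigcup\Bb'$ contains $\B(Z,s)$ and $W\cap\bigcup\Bb$;
\item $\Bb'$ consists of the inner balls and at most $M$ further balls, each of which is a near ball of $\Bb$ or is centered in $Z$; and
\item $\Phi(\Bb')\leq\Phi(\Bb)+2K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep the inner balls. Call a ball \emph{outer} if it is neither near nor inner. Let $j$ be the largest level of an outer ball, or $0$ if there is none. Suppose that $x\in W$ lies in an outer ball with center $p$. As $p\notin W$, a shortest path from $p$ to $x$ contains a vertex $v\in N(W)$. Some $z\in Z$ has $\dist(v,z)\leq s$, and then $\dist(p,v)>(\alpha-1)s$. Hence
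\[\dist(x,z)\leq js-(\alpha-1)s+s=(j-\alpha+2)s.\]
We therefore delete all outer balls, and add a ball of level $\max(1,j-\alpha+2)$ at each vertex of $Z$. The added balls cover $\B(Z,s)$ and the part of $W$ that was covered by outer balls. If their level is $1$, their total potential is at most $2K$. Otherwise it is at most $K2^{j-\alpha+2}\leq2^j$, which is the potential of one of the deleted balls.

Next, assign each near ball to a vertex $z\in Z$ within distance $\alpha s$ of its center. In the group of balls assigned to $z$, apply the following two rules for as long as possible.
\begin{itemize}[nosep]
\item Replace $2^\alpha$ balls of the same level $i$ by one ball of level $i+\alpha$ centered at $z$.
\item If the levels of two balls differ by at least $2\alpha$, delete the ball of smaller level.
\end{itemize}
By the triangle inequality, neither rule shrinks the union of the group. Neither increases the potential, and both decrease the number of balls. In the end the group has at most $2\alpha$ distinct levels and fewer than $2^\alpha$ balls of each level. So at most $K+K\cdot2\alpha2^\alpha=M$ balls remain besides the inner ones.
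\end{proof}

We can now present the algorithm.

\begin{lemma}\label{lem:dp}
Given $G$ and integers $k\geq2$ and $r\geq1$, one can in time $n^{\Oh(k^2\log k)}$ either correctly conclude that $G$ has no $(k,r)$-guarded decomposition, or compute a $(k,\rho)$-guarded decomposition of $G$ with $\rho=\Oh(rk^2\log k)$.
\end{lemma}
\begin{proof}
We use the above definitions with $K\coloneqq k+1$ and $s\coloneqq r$, and set $\rho\coloneqq(\Gamma+2\alpha)r$. A family is \emph{admissible} if it has at most $2\Gamma$ balls, all of level smaller than $\Gamma+\alpha$. A \emph{state} is a pair $(Y,U)$ of vertex sets such that $|Y|\leq k+1$, the set $U$ is a component of $G-\bigcup\Bb$ for some admissible $\Bb$, and $N(U)\subseteq\B(Y,\rho)$. In particular, $(\emptyset,V(G))$ is a state.

The \emph{solvable} states form the smallest set of states closed under the following rule. A state $(Y,U)$ is solvable if there are a set $Z\supseteq Y$ with $|Z|\leq k+1$ and an admissible family $\Cc$ such that
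\begin{itemize}[nosep]
\item $\bigcup\Cc\subseteq\B(Z,\rho)$; and
\item for each component $U'$ of $G[U]-\bigcup\Cc$, there is $Y'\subseteq Z$ such that $(Y',U')$ is a solvable state.
\end{itemize}
There are $n^{\Oh(\Gamma)}$ states and $n^{\Oh(\Gamma)}$ pairs $(Z,\Cc)$. So we can compute all solvable states in time $n^{\Oh(\Gamma)}$ by applying the rule exhaustively. For each of them we record the application of the rule that first made it solvable.

\begin{claim}\label{clm:sound}
If $(\emptyset,V(G))$ is solvable, then a $(k,\rho)$-guarded decomposition of $G$ can be computed in time $n^{\Oh(\Gamma)}$.
\end{claim}
\begin{claimproof}
Unfold the recorded applications of the rule into a tree. A node at which $(Y,U)$ is solved by $(Z,\Cc)$ receives the guards $Z$ and the bag $N(U)\cup(U\cap\bigcup\Cc)$, which lies in $\B(Z,\rho)$. By gluing, this is a tree decomposition of $G$. A child with state $(Y',U')$ has adhesion $N(U')\subseteq\B(Y',\rho)$, and all vertices of $Y'$ are guards of both the child and its parent. So the decomposition is $(k,\rho)$-guarded. Its depth is at most the number of states. It has at most $n$ nodes at each depth, because their sets $U$ are nonempty and disjoint.
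\end{claimproof}

For the converse, suppose that $G$ has a $(k,r)$-guarded decomposition $(T,\bag)$ with guards $Z_t$. We may assume that every vertex of $Z_t$ is within distance $r$ of $\bag(t)$. Indeed, the other guards cover no vertex of a bag or an adhesion at $t$, and can be dropped.

\begin{claim}\label{clm:complete}
Let $t$ be a node of $T$. Let $\Bb$ be a tame family such that the center of each ball lies in $\B(Y_t,\alpha r)$ and is a guard of a proper ancestor of $t$. If $U\subseteq W_t$ is a component of $G-\bigcup\Bb$, then $(Y_t,U)$ is a solvable state.
\end{claim}
\begin{claimproof}
We use induction from the leaves of $T$. The pair $(Y_t,U)$ is a state, since $N(U)\subseteq\bigcup\Bb\subseteq\B(Y_t,\rho)$. We apply the rule with $Z\coloneqq Z_t$ and with $\Cc$ consisting of one ball of level $1$ at each vertex of $Z_t$.

Let $U'$ be a component of $G[U]-\bigcup\Cc$. It avoids $\bag(t)$, so $U'\subseteq W_{t'}$ for a child $t'$ of $t$. (If $t$ is a leaf, there is thus no such component, and we are done.) As $Y_{t'}\subseteq Z_t$, it suffices to show that $(Y_{t'},U')$ is a solvable state.

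Note that $U'$ is a component of $G-\bigcup(\Bb\cup\Cc)$, and that $\Bb\cup\Cc$ is admissible. Since $N(W_{t'})\subseteq\B(Y_{t'},r)$, we may apply Lemma~\ref{lem:compress} to the family $\Bb\cup\Cc$ and the sets $Y_{t'}$ and $W_{t'}$. Let $\Bb'$ be the result.

There are no inner balls in this application. To see this, let $p$ be the center of a ball of $\Bb\cup\Cc$. Then $p$ is a guard of a proper ancestor of $t'$, so it is within distance $r$ of a vertex outside $W_{t'}$. If $p\in W_{t'}$, then $p$ is within distance $r$ of $N(W_{t'})$, hence within distance $2r$ of $Y_{t'}$, and the ball is near.

Consequently $|\Bb'|\leq M$, and every center of $\Bb'$ lies in $\B(Y_{t'},\alpha r)$ and is a guard of a proper ancestor of $t'$. Moreover,
\[\Phi(\Bb')\leq\Phi(\Bb)+\Phi(\Cc)+2K\leq\Phi(\Bb)+4K,\]
so $\Bb'$ is tame by Lemma~\ref{lem:gap}. Every vertex of $N(U')$ lies either in $W_{t'}\cap\bigcup(\Bb\cup\Cc)$ or in $N(W_{t'})$. By part~(a) of Lemma~\ref{lem:compress},
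\[N(U')\subseteq\bigcup\Bb'\subseteq\B(Y_{t'},\rho).\]
Hence $(Y_{t'},U')$ is a state. We apply the rule to it with the set $Y_{t'}$ and the family $\Bb'$. Since $N(U')\subseteq\bigcup\Bb'$, each component $U''$ of $G[U']-\bigcup\Bb'$ is a component of $G-\bigcup\Bb'$, and it lies in $W_{t'}$. By induction, $(Y_{t'},U'')$ is a solvable state. So $(Y_{t'},U')$ is solvable as well.
\end{claimproof}

Claim~\ref{clm:complete}, applied to the root of $T$ and the empty family, shows that $(\emptyset,V(G))$ is solvable. So if this state is not solvable, we may report that no $(k,r)$-guarded decomposition exists. Otherwise we apply Claim~\ref{clm:sound}.
\end{proof}

The main theorem now follows by combining the lemmas.

\thmmain*
\begin{proof}
Run Lemma~\ref{lem:dp} for $r=1,2,\dots$ until it returns a decomposition. By Lemma~\ref{lem:toguards}, this happens for some $r\leq3c_k(G)\leq 3n$. The decomposition is $(k,\rho)$-guarded with $\rho=\Oh(k^2\log k)\cdot c_k(G)$. Lemma~\ref{lem:tohost} turns it into a host of treewidth at most $k$ with distortion $\Oh(k^4\rho)$.
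\end{proof}

\section{Removing \texorpdfstring{$k$}{k} from the exponent}

To prove Theorem~\ref{thm:poly} we need to find separators without guessing their centers. We place weights on the possible centers, and measure a path $P$ by the weight of $\B(P,r)$, which is the set of centers whose radius-$r$ balls meet $P$. This measure is not additive along paths. The next lemma bounds it by an additive one.

\begin{lemma}\label{lem:cluster}
Let $r\geq1$ be an integer, let $0<\eps\leq1$, and let $\mu$ be a positive vertex weighting of total weight $1$. In polynomial time one can compute a set $D\subseteq V(G)$ with $\mu(D)\leq\eps$ and a partition of $V(G)$ into connected parts, each part $C$ having a \emph{length} $\ell(C)\geq0$ and a \emph{price} $w(C)\geq0$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item any two vertices of a part $C$ are joined by a path $P\subseteq C$ with $\mu(\B(P,r)\setminus D)\leq\ell(C)$;
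\item $\sum_C w(C)\ell(C)\leq1$; and
\item every part $C$ of positive length comes with a vertex $z_C$ and an integer $j_C\geq1$ such that
\[C\subseteq\B(z_C,3j_Cr)\qquad\text{and}\qquad w(C)\geq\frac{\eps}{6}(1+\eps)^{(j_C-1)/2}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the graph on $V(G)$ in which two vertices are adjacent if their radius-$r$ balls intersect. We maintain a set $L$ of \emph{live} vertices. Initially $L=V(G)$ and $D=\emptyset$.

While $L\neq\emptyset$, choose $z\in L$ whose closed neighborhood in $J[L]$ has the largest weight, and call this weight $\theta$. Let $L_i$ be the set of vertices at distance at most $i$ from $z$ in $J[L]$. Let $j\geq1$ be the least integer with $\mu(L_{j+1})\leq(1+\eps)\mu(L_j)$. Create the part $C\coloneqq\B(L_j,r)$ and put
\[z_C\coloneqq z,\qquad j_C\coloneqq j,\qquad\ell(C)\coloneqq3j\theta,\qquad w(C)\coloneqq\mu(L_j)/\ell(C).\]
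Add $L_{j+1}\setminus L_j$ to $D$, and remove $L_{j+1}$ from $L$. When $L$ becomes empty, turn each vertex that lies in no part into a singleton part of length and price $0$.

Once $C$ is created, no live vertex has its radius-$r$ ball meeting $C$. So the parts are disjoint, and each of them is connected. The sets $L_j$ from different iterations partition $V(G)\setminus D$. This gives~(b), and it gives $\mu(D)\leq\eps$ by the choice of $j$. It also shows that $\B(C,r)\setminus D=L_j$ for a part $C$ created in the loop, and that $\B(C,r)\setminus D=\emptyset$ for the remaining singletons.

For~(a), consider a part $C$ created in the loop. Any two of its vertices are joined by a path $P$ inside the union of the radius-$r$ balls around at most $2j+1$ vertices of $L_j$. Every vertex of $\B(P,r)\setminus D$ belongs to $L_j$ and is equal or adjacent in $J$ to one of these vertices. By the choice of $\theta$, we get $\mu(\B(P,r)\setminus D)\leq(2j+1)\theta\leq\ell(C)$.

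For~(c), note that $C\subseteq\B(z,(2j+1)r)$. We have $\mu(L_1)=\theta$, so the minimality of $j$ gives $w(C)\geq(1+\eps)^{j-1}/(3j)$. Finally, $(1+\eps)^{(j-1)/2}\geq\eps j/2$. This is trivial for $j\leq2$ and follows from Bernoulli's inequality for $j\geq3$.
\end{proof}

\begin{lemma}\label{lem:sep}
There is a constant $c_0$ and a polynomial-time algorithm that, given $G$, integers $k\geq2$ and $r\geq1$, and a multiset $O$ of $g\geq1$ vertices, does one of the following:
\begin{itemize}[nosep]
\item correctly reports that the distance-$r$ balanced separator number of $G$ exceeds $k$; or
\item finds a set $Z$ of at most $c_0k^2\log(kg)$ vertices such that each component of the graph $G-\B(Z,c_0rk\log(kg))$ contains at most $3g/4$ members of $O$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eps\coloneqq1/(20k)$. The members of $O$ are called \emph{terminals}, and are counted with multiplicity. We maintain a weighting $\mu$, initially equal to $1$ on every vertex, and proceed in rounds.

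In each round, apply Lemma~\ref{lem:cluster} to $\mu/\mu(V(G))$, and let $F$ be the graph obtained from $G$ by contracting each part to a vertex. The length of a path in $F$ is the sum of the lengths of all its parts, including its ends. The \emph{$F$-distance} between two terminals is the least length of a path between their parts.

Suppose that some terminal $a$ has more than $3g/4$ terminals within $F$-distance $\eps$. For each such terminal $b$, part~(a) of Lemma~\ref{lem:cluster} and the bound on the weight of $D$ yield a walk $P_b$ from $a$ to $b$ in $G$ with $\mu(\B(P_b,r))\leq2\eps\mu(V(G))$. For every vertex $v$, put
\[f(v)\coloneqq\frac1g\,\bigl|\{b\colon v\in\B(P_b,r)\}\bigr|,\]
and multiply $\mu(v)$ by $1+f(v)$. Then start the next round.

\begin{claim}\label{clm:rounds}
If the distance-$r$ balanced separator number of $G$ is at most $k$, then the weights are updated at most $6k\log n$ times.
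\end{claim}
\begin{claimproof}
Choose $X$ with $|X|\leq k$ such that each component of $G-\B(X,r)$ contains at most $g/2$ terminals. In any round, the walks $P_b$ that avoid $\B(X,r)$ all end in one component. So at least $g/4$ of the walks meet $\B(X,r)$, and $\sum_{v\in X}f(v)\geq1/4$. Thus the update multiplies $\prod_{v\in X}\mu(v)$ by at least $5/4$. On the other hand, it multiplies $\mu(V(G))$ by at most $1+2\eps$. After $m$ updates,
\[(5/4)^m\leq\bigl(n(1+2\eps)^m\bigr)^k\leq n^ke^{m/10}.\]
As $\frac54e^{-1/10}>2^{1/6}$, we get $m\leq6k\log n$.
\end{claimproof}

If the number of updates exceeds this bound, we give the first outcome. In particular, the weights always have polynomial bit size. Otherwise we reach a round in which every terminal has at most $3g/4$ terminals within $F$-distance $\eps$. Let $\kappa\coloneqq\ln(g+1)/\eps$.

\begin{claim}\label{clm:cut}
In this round we can find a set $\mathcal S$ of parts of positive length, of total price at most $2\kappa$, such that each component of $F-\mathcal S$ contains at most $3g/4$ terminals.
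\end{claim}
\begin{claimproof}
We repeatedly remove parts from $F$. Suppose that the part of some terminal $a$ remains. Let $d(C)$ be the least length of a path from that part to $C$ in the remaining graph, and let $I_C\coloneqq[d(C)-\ell(C),d(C))$. Unreachable parts are ignored. For $\tau\in[0,\eps)$, define
\[\mathrm{in}(\tau)\coloneqq\{C\colon d(C)\leq\tau\}\qquad\text{and}\qquad\mathrm{cut}(\tau)\coloneqq\{C\colon\tau\in I_C\}.\]
The union of these two sets contains the part of $a$ and all remaining neighbors of $\mathrm{in}(\tau)$. All parts in $\mathrm{cut}(\tau)$ have positive length.

Consider the continuous piecewise linear function
\[\nu(\tau)\coloneqq\frac1g+\sum_Cw(C)\cdot\bigl|I_C\cap[0,\tau]\bigr|,\]
where $|\cdot|$ is the length of an interval. Its right derivative is $w(\mathrm{cut}(\tau))$. We have $\nu(0)=1/g$ and $\nu(\eps)\leq1+1/g=e^{\kappa\eps}\nu(0)$. Hence some $\tau\in[0,\eps)$ satisfies $w(\mathrm{cut}(\tau))\leq\kappa\nu(\tau)$, and therefore
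\begin{equation}\label{eq:grow}
w(\mathrm{cut}(\tau))\leq\kappa\Bigl(\frac1g+\sum_{C\in\mathrm{in}(\tau)\cup\mathrm{cut}(\tau)}w(C)\ell(C)\Bigr).
\end{equation}
There are only $\Oh(n)$ distinct pairs $(\mathrm{in}(\tau),\mathrm{cut}(\tau))$. We choose one that minimizes the ratio of the two sides of~\eqref{eq:grow}, add $\mathrm{cut}(\tau)$ to $\mathcal S$, and remove $\mathrm{in}(\tau)\cup\mathrm{cut}(\tau)$.

After at most $g$ iterations no terminal remains. Summing~\eqref{eq:grow} over the iterations gives $w(\mathcal S)\leq2\kappa$. A component of $F-\mathcal S$ that contains a terminal lies in one of the removed sets $\mathrm{in}(\tau)$. All its terminals are then within $F$-distance $\eps$ of a single terminal, so there are at most $3g/4$ of them.
\end{claimproof}

We output $Z\coloneqq\{z_C\colon C\in\mathcal S\}$. By Claim~\ref{clm:cut} and part~(c) of Lemma~\ref{lem:cluster},
\[\sum_{C\in\mathcal S}(1+\eps)^{(j_C-1)/2}\leq\frac{12\kappa}{\eps}=\Oh(k^2\log(kg)).\]
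This gives both $|Z|=\Oh(k^2\log(kg))$ and $j_C=\Oh(k\log(kg))$ for all $C\in\mathcal S$. So for a suitable $c_0$, the set $\B(Z,c_0rk\log(kg))$ contains every part in $\mathcal S$, and it has the required property.
\end{proof}

We now run the recursion of~\cite{ACKPPR} with these separators. By Lemma~\ref{lem:gap} its depth is irrelevant, so we only have to balance the centers of the current balls, and not the vertices of $G$.

\thmpoly*
\begin{proof}
Let $K\coloneqq\lceil c_1k^2\log k\rceil$, and define $\alpha$, $M$, and $\Gamma$ from $K$ as before. As $\Gamma=\Oh(K^2\log K)$, we can fix the absolute constant $c_1$ so that $K\geq c_0k^2\log(k\Gamma)+1$ for all $k\geq 2$. Put $s\coloneqq r\lceil c_0k\log(k\Gamma)\rceil$. Then
\[\Gamma+K=\Oh(k^4\log^3k)\qquad\text{and}\qquad(\Gamma+\alpha)s=\Oh(rk^5\log^4k).\]
We shall compute a $(\Gamma+K,(\Gamma+\alpha)s)$-guarded decomposition, unless some call to Lemma~\ref{lem:sep} gives the first outcome, in which case so do we.

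A recursive call receives a nonempty set $U$ and a tame family $\Bb$ with $N(U)\subseteq\bigcup\Bb$. The first call has $U=V(G)$ and $\Bb=\emptyset$. If $\Bb$ is nonempty, apply Lemma~\ref{lem:sep} to the multiset of its centers to get a set $Z$; otherwise let $Z\coloneqq\emptyset$. Add an arbitrary vertex of $U$ to $Z$, so that $|Z|\leq K$. Create a node with bag $N(U)\cup(U\cap\B(Z,s))$. Its guards are the vertices of $Z$ and the centers of $\Bb$.

Let $U'$ be a component of $G[U]-\B(Z,s)$, and let $W$ be the component of $G-\B(Z,s)$ that contains it. Apply Lemma~\ref{lem:compress} to $\Bb$, $Z$, and $W$, obtaining $\Bb'$. There are at most $3\Gamma/4$ inner balls, so $|\Bb'|\leq3\Gamma/4+M=\Gamma$. By Lemma~\ref{lem:gap}, the family $\Bb'$ is tame. Every vertex of $N(U')$ lies in $\B(Z,s)$ or in $W\cap N(U)$, so $N(U')\subseteq\bigcup\Bb'$. We recurse on $(U',\Bb')$ for each such $U'$, and glue the results below the new node.

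The bag of the new node is within distance $(\Gamma+\alpha)s$ of its guards. The adhesion $N(U')$ of a child is covered by $\Bb'$, whose centers are guards of both the child and the new node. So the decomposition is guarded as claimed. Each call removes at least one vertex from $U$ and passes on disjoint sets, so there are at most $n$ calls, each taking polynomial time.
\end{proof}

\corpoly*
\begin{proof}
Run the algorithm from the proof of Theorem~\ref{thm:poly} with $k+1$ in place of $k$, for $r=1,2,\dots$, until it returns a decomposition. If $G$ has a $(k,r)$-guarded decomposition, then its distance-$r$ balanced separator number is at most $k+1$, because for every weighting some bag is a balanced separator. So by Lemma~\ref{lem:toguards} we stop at some $r\leq3c_k(G)$. The decomposition obtained is $(\Oh(k^4\log^3k),\Oh(rk^5\log^4k))$-guarded, and Lemma~\ref{lem:tohost} turns it into the required host.
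\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKPPR} T.~Abrishami, J.~Czy\.zewska, K.~Kluk, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. On coarse tree decompositions and coarse balanced separators. arXiv:2502.20182.

\bibitem{AD} S.~Albrechtsen and J.~Davies. Counterexample to the conjectured coarse grid theorem. arXiv:2508.15342.

\bibitem{ADG} S.~Albrechtsen, M.~Distel, and A.~Georgakopoulos. Excluding $K_{2,t}$ as a fat minor. arXiv:2510.14644.

\bibitem{AJKW} S.~Albrechtsen, R.~W. Jacobs, P.~Knappe, and P.~Wollan. A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs. \emph{Combinatorica}, 45:61, 2025.

\bibitem{ACP} S.~Arnborg, D.~G. Corneil, and A.~Proskurowski. Complexity of finding embeddings in a $k$-tree. \emph{SIAM J. Algebraic Discrete Methods}, 8:277--284, 1987.

\bibitem{BIS} M.~B\u{a}doiu, P.~Indyk, and A.~Sidiropoulos. Approximation algorithms for embedding general metrics into trees. In \emph{SODA}, 2007.

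\bibitem{BLPP} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk. Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318.

\bibitem{BG} H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.}, 14:463--479, 1995.

\bibitem{CFLSS} T.~Carpenter, F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and A.~Sidiropoulos. Algorithms for low-distortion embeddings into arbitrary 1-dimensional spaces. arXiv:1712.06747.

\bibitem{CDNRV} V.~Chepoi, F.~F. Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. \emph{Discrete Comput. Geom.}, 47:187--214, 2012.

\bibitem{CCEL} M.~Chudnovsky, J.~Codsi, Ajaykrishnan~E~S, and D.~Lokshtanov. Induced minors and coarse tree decompositions. arXiv:2603.11379.

\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25:235--251, 1996.

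\bibitem{Hick} R.~Hickingbotham. Graphs that are quasi-isometric to graphs with bounded treewidth. Preprint, 2025.

\bibitem{KLSSX} V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan, and J.~Xue. Efficient approximation of fractional hypertree width. In \emph{FOCS}, 2024.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46:787--832, 1999.

\bibitem{NR} A.~Nayyeri and B.~Raichel. A treehouse with custom windows: Minimum distortion embeddings into bounded treewidth graphs. In \emph{SODA}, 2017.

\bibitem{NSS} T.~Nguyen, A.~Scott, and P.~Seymour. Coarse tree-width. Preprint, 2025.

\end{thebibliography}

\end{document}
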